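# The Communication and Key Rate Region of Groupwise-Key Secure Aggregation with User Dropouts and Collusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** In secure aggregation, a server computes the sum of the inputs of $K$ users and learns nothing else. A protocol for federated learning should work when only $U$ users survive, resist a server that colludes with $T$ users, and avoid a trusted key dealer. The groupwise key model removes the dealer by letting each group of $S$ users share an independent key. Its optimal communication rates were known without collusion, and for groups larger than the number of dropouts. The case of small groups with collusion was open, as was the optimal key size.

We characterize the rate region for all $(K,U,T,S)$. With $\Delta_S=\binom{K-T-1}{S-1}-\binom{K-U-1}{S-1}$, the optimal first-round, second-round and groupwise key rates are $\binom{K-T-1}{S-1}/\Delta_S$, $1/(U-T)$ and $S/\Delta_S$ whenever the problem is feasible. One explicit linear scheme attains all three over any field with at least $K$ elements. It iterates a zero-sum key extension similar to the one that Zhang *et al.* used for hierarchical secure aggregation. Our converse allows nonlinear schemes, unequal keys and groups of several sizes, and it determines the rate region in that generality too.

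## I. Introduction

Federated learning trains a model on data that stay with their owners [1]. In each iteration the users compute local updates, and a server needs their sum. Since a single update can reveal the data behind it, the users mask their updates with correlated keys, so that only the sum can be unmasked [2]. Both the uploads and the keys grow with the size of the model, and we would like to know how small they can be.

### A. Secure Aggregation with User Dropouts

Users may disconnect at any time, so the set of inputs to be added is unknown when the masks are chosen. Zhao and Sun [3] formulated this as a two-round problem. The users first upload masked inputs. The server then announces which uploads arrived, and the remaining users help it remove the sum of those masks. At least $U$ of the $K$ users survive both rounds, and at most $T$ collude with the server.

When the keys can be correlated arbitrarily and $T<U$, the optimal rates of the two rounds are $R_1=1$ and $R_2=1/(U-T)$ [3]. LightSecAgg [4] attains them with less storage. Both schemes use coded keys, which must come from a dealer or from an exchange of secret shares.

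### B. Secure Aggregation with Groupwise Keys

Wan *et al.* [5] asked what can be done with the keys that key agreement protocols produce directly. In their model of *uncoded groupwise keys*, each set of $S$ users shares a key, and different keys are independent. Three results are known.

- For $T=0$ and $S>K-U$, the rates $(R_1,R_2)=(1,1/U)$ remain achievable [5].
- For $T=0$ and every $S\ge2$, the optimal rates are $R_1=\binom{K-1}{S-1}/\big(\binom{K-1}{S-1}-\binom{K-U-1}{S-1}\big)$ and $R_2=1/U$ [6].
- With collusion, the rates $(1,1/(U-T))$ were obtained for large groups, $K-U<S\le K-T$ [7].

To our knowledge, this leaves open the regime
$$T\ge1,\qquad 2\le S\le K-U,$$
which contains every fixed group size once the system is large. The difficulty is that all holders of a key can drop out together. Each user must therefore disclose some information about its keys in advance. This information must suffice for every set of survivors, yet be useless to every coalition.

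The amount of key is a second open question. The capacity result of [6] assumes that the keys are as long as needed, so it does not determine their minimum size even for $T=0$.

### C. Summary of Contributions

*We determine the optimal communication and key rates for all $(K,U,T,S)$ and show that they are attained simultaneously.*

- We give an explicit scheme based on *nested zero-sum arrays*. Each user arranges its key symbols in an array and fills the missing entries so that Vandermonde parity checks hold in every direction. Every entry is known to all users that index it, and the arrays of all users range over the same linear space. These two properties give recovery and security, respectively.
- We prove a joint converse for the first-round rate and the key rates. For $T=0$, it shows that the key size used in [6] is optimal.
- We characterize the region when groups of all sizes may hold keys. One consequence is that $R_1=1$ requires a total key rate exponential in $K$ when constant fractions of the users drop out and collude. A total key rate linear in $K$ suffices for $R_1\le1+\epsilon$.

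### D. Related Work

Our construction resembles the key design of Zhang, Wan, Sun, Wang, Ji and Caire [8] for hierarchical secure aggregation, a problem with a dealer and without dropouts. They extend a Vandermonde matrix by one row, so that the keys sum to zero while retaining the maximum distance separable (MDS) property needed against collusion. We let each user perform a similar extension on its own keys, and we repeat it along a hierarchy of subgroups, adding $l$ entries at level $l$.

Several other ingredients have precedents. Sending key-only symbols in the first round comes from [6]. Recovering the aggregate mask from sums of MDS shares is used in [3], [4] and rests on Reed–Solomon secret sharing [9]. The bound on $R_2$ is from [3]. For a single group size, the bound on $R_1$ can also be obtained by applying the argument of [6] to the non-colluding users. Our joint converse combines the chain rule over independent keys used in [6] with Han's inequality [10]. Its intermediate inequalities have the form of the omniscience constraints in secret key agreement [11], which were studied for independent groupwise keys in [12].

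Optimal groupwise key rates without dropouts are known for star, decentralized and hierarchical networks [13]–[15]. Dropouts in the latter two networks are studied with arbitrarily correlated keys in [16], [17]. Yi *et al.* [18] and Sun [19] remove the dealer through user-to-user communication, without dropouts. The former also note that existing groupwise-key schemes rely on random coefficients from large fields, and they raise the problem of explicit constructions over small fields.

*Paper Organization.* Section II defines the problem and Section III states the results. Section IV gives two examples. Sections V and VI contain the scheme and the converse, and Section VII concludes.

*Notation.* We write $[a:b]=\{a,\dots,b\}$, which is empty if $a>b$, and $[b]=[1:b]$. For a set $\mathcal A$, let $X_{\mathcal A}=(X_k)_{k\in\mathcal A}$ and $W^\Sigma_{\mathcal A}=\sum_{k\in\mathcal A}W_k$. We set $\binom ab=0$ for $b>a$ and $0^0=1$. A Cartesian product with no factors has one element. Entropies are in $q$-ary units.

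## II. Problem Formulation

Let $K\ge2$, $U\in[1:K-1]$ and $T\in[0:K-1]$. User $k\in[K]$ has an input $W_k$, uniform over $\mathbb F_q^L$. Each nonempty group $\mathcal G\subseteq[K]$ shares a finite-valued key $Z_{\mathcal G}$, which may be constant. Keys of singleton groups represent private randomness. All inputs and keys are mutually independent. User $k$ holds
$$Q_k\triangleq\big(W_k,(Z_{\mathcal G})_{\mathcal G\ni k}\big).$$

In the first round, User $k$ sends a function $X_k$ of $Q_k$, with $H(X_k)\le L_1$. The server announces the set $\mathcal U_1$ of users it has heard from, where $|\mathcal U_1|\ge U$. In the second round, each $k\in\mathcal U_1$ sends a function $Y_k^{\mathcal U_1}$ of $Q_k$, with $H(Y_k^{\mathcal U_1})\le L_2$.

Any $U$ second-round messages must suffice to recover the sum:
$$H\big(W^\Sigma_{\mathcal U_1}\,\big|\,X_{\mathcal U_1},Y^{\mathcal U_1}_{\mathcal U_2}\big)=0,\qquad\forall\,\mathcal U_2\subseteq\mathcal U_1\subseteq[K]:\ |\mathcal U_2|\ge U.\tag{1}$$
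Security must hold even if all delayed messages eventually reach the server:
$$I\big(W_{[K]};X_{[K]},Y^{\mathcal U_1}_{\mathcal U_1}\,\big|\,W^\Sigma_{\mathcal U_1},Q_{\mathcal T}\big)=0,\qquad\forall\,\mathcal U_1,\mathcal T\subseteq[K]:\ |\mathcal U_1|\ge U,\ |\mathcal T|\le T.\tag{2}$$

The communication rates and the groupwise key rates are
$$R_1=\frac{L_1}L,\qquad R_2=\frac{L_2}L,\qquad \rho_s=\frac1{L\binom Ks}\sum_{|\mathcal G|=s}H(Z_{\mathcal G}),\quad s\in[2:K].\tag{3}$$
Thus $\rho_s$ is an average, and groups of equal size need not have equal keys. Private randomness is free, although our scheme uses none. The *source key rate* is the total amount of shared key, $R_{Z_\Sigma}=\sum_{s\ge2}\binom Ks\rho_s$.

A tuple $(R_1,R_2,\rho_2,\dots,\rho_K)$ is achievable if, for some $L$, a scheme satisfying (1) and (2) has rates no larger in any coordinate. The closure of the set of achievable tuples is denoted by $\mathcal R^*$.

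For $S\in[2:K]$, the region $\mathcal R_S^*$ of triples $(R_1,R_2,\rho_S)$ is defined in the same way, using only schemes whose shared keys belong to groups of size $S$. This is the model of [5]–[7], with the key rate added as a coordinate.

## III. Main Result

Throughout, let
$$n\triangleq K-T,\qquad d\triangleq K-U,\qquad A_s\triangleq\binom{n-1}{s-1},\qquad\Delta_s\triangleq\binom{n-1}{s-1}-\binom{d-1}{s-1}.\tag{4}$$
At least $n$ users do not collude, and at most $d$ users drop out. If $T<U$, then $n>d\ge1$ and $\Delta_s>0$ for all $s\in[2:n]$.

**Theorem 1.** *If $T<U$ and $2\le S\le K-T$, then*
$$\mathcal R_S^*=\left\{(R_1,R_2,\rho_S):\ R_1\ge\frac{A_S}{\Delta_S},\quad R_2\ge\frac1{U-T},\quad\rho_S\ge\frac S{\Delta_S}\right\}.\tag{5}$$
*If $T\ge U$ or $S>K-T$, then $\mathcal R_S^*=\emptyset$.*

**Theorem 2.** *If $T\ge U$, then $\mathcal R^*=\emptyset$. Otherwise, a nonnegative tuple belongs to $\mathcal R^*$ if and only if there is a probability vector $(p_s)_{s\in[2:n]}$ such that*
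$$R_1\ge\sum_{s=2}^np_s\frac{A_s}{\Delta_s},\qquad R_2\ge\frac1{U-T},\qquad\rho_s\ge p_s\frac s{\Delta_s},\quad\forall s\in[2:n].\tag{6}$$

Section V proves achievability and Section VI proves the converse. The theorems have the following consequences.

1) *Infeasibility.* Any $U$ users can unmask the upload of another user, so we need $T<U$. If $S>K-T$, every coalition of $T$ users knows every shared key.

2) *Impact of Collusion.* For $S\le K-U$, the optimal $R_1$ increases strictly with $T$, whereas with a dealer it is always 1. The rates in (5) equal those of a collusion-free system with $K-T$ users and $U-T$ survivors. In these rates, there is no penalty for not knowing who colludes.

3) *Source Key Rate.* With group size $S$, the minimum source key rate is
$$\binom KS\frac S{\Delta_S}=\frac{K\binom{K-1}{S-1}}{\Delta_S}.\tag{7}$$
By Theorem 2, coding jointly across group sizes gains nothing over splitting the input among them. For example, when $(K,U,T)=(5,2,1)$, the sizes $S=2,3,4$ give $(R_1,R_{Z_\Sigma})=(3,20)$, $(3/2,15)$ and $(1,20)$. The optimal trade-off is the segment joining the last two points.

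4) *Benefit of Small Groups.* Let $T=\tau K$ and $K-U=\delta K$, with fixed $\tau,\delta>0$ and $\tau+\delta<1$. If $R_1=1$, then (6) forces $p_s=0$ for all $s\le d$. Since $\binom{K-1}{s-1}/A_s\ge(K/n)^{s-1}$, it follows that
$$R_{Z_\Sigma}\ge K(1-\tau)^{-\delta K}.$$
In contrast, for fixed $S$ and $K\to\infty$, the optimal rates satisfy
$$R_1\to\frac1{1-\big(\delta/(1-\tau)\big)^{S-1}},\qquad\frac{R_{Z_\Sigma}}K\to\frac1{(1-\tau)^{S-1}-\delta^{S-1}}.$$
For $(K,U,T)=(100,90,30)$, groups of three give $R_1<1.016$ with $R_{Z_\Sigma}=210$. Every scheme with $S>K-U$ needs $R_{Z_\Sigma}>4500$.

## IV. Motivating Examples

The first example uses a single zero-sum extension. The second shows how extensions are nested.

**Example 1.** Let $(K,U,T,S)=(4,2,1,2)$, $q=5$ and $L=1$. The key of the pair $\{k,j\}$ consists of two uniform symbols $z_{kj},z_{jk}$. User $k$ forms a zero-sum vector by setting
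$$F_k(j)=z_{kj}\quad(j\ne k),\qquad F_k(k)=-\sum_{j\ne k}z_{kj},$$
and sends
$$X_k=\Big(\sum_{j=1}^4jF_k(j),\ \ W_k+\sum_{j=1}^4j^2F_k(j)\Big).$$
Let $F=\sum_{k\in\mathcal U_1}F_k$. User $j$ knows $F_k(j)$ for every $k$, and sends $F(j)$ in the second round. The rates are $(R_1,R_2,\rho_2)=(2,1,2)$.

**Input sum recovery.** The server knows that $\sum_jF(j)=0$, and it obtains $\sum_jjF(j)$ from the first round. Any two entries of $F$ then determine the other two. The server computes $\sum_jj^2F(j)$ and removes this mask.

**Security.** Suppose that User 4 colludes. After the contribution of its keys is subtracted, $F_1,F_2,F_3$ are independent and uniform over the *same* space, the zero-sum vectors supported on $\{1,2,3\}$. On this space, the two weighted sums in $X_k$ form a bijection onto $\mathbb F_5^2$. Hence the first round reveals nothing. For the same reason, $F$ is determined by the first round, the input sum and $Q_4$, so the second round reveals nothing more than the sum. ◊

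**Example 2.** Let $(K,U,T,S)=(5,2,1,3)$, $q=5$ and $L=4$. Each triple shares six symbols $z_{kij}$, one for each ordering of its members. User $k$ builds a $5\times5$ matrix $F_k$ in three steps.

- Set $F_k(i,j)=z_{kij}$ when $k,i,j$ are distinct.
- In each row $i\ne k$, fill the two entries $j\in\{k,i\}$ so that $\sum_jF_k(i,j)=\sum_jjF_k(i,j)=0$.
- Fill row $k$ with the negative sum of the other rows.

The entry $F_k(i,j)$ then involves only keys of triples that contain $k$, $i$ and $j$.

Write $\widehat F_k(a,b)=\sum_{i,j}i^aj^bF_k(i,j)$. User $k$ sends $\widehat F_k(1,2)$ and $\widehat F_k(2,2)$ in the clear. It also sends its four input symbols, masked by $\widehat F_k(3,2)$, $\widehat F_k(1,3)$, $\widehat F_k(2,3)$ and $\widehat F_k(3,3)$. With $F=\sum_{k\in\mathcal U_1}F_k$, User $u$ sends in the second round
$$c_u^{(a)}=\sum_ii^aF(i,u),\quad a=1,2,\qquad\quad r_u^{(b)}=\sum_jj^bF(u,j),\quad b=2,3.$$
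The rates are $(R_1,R_2,\rho_3)=(3/2,1,3/2)$.

**Input sum recovery.** For $a=1,2$, the server knows $\sum_uu^bc_u^{(a)}=\widehat F(a,b)$ for $b=0,1,2$, the first two values being zero. With two received entries, it recovers all of $c^{(a)}$, and thus $\widehat F(a,3)$. For $b=2,3$, it now knows $\sum_uu^ar_u^{(b)}=\widehat F(a,b)$ for $a=0,1,2$. It recovers $r^{(b)}$, and thus $\widehat F(3,b)$. All four aggregate masks are now known.

**Security.** Suppose that User 5 colludes. The unknown part of each $F_k$, $k\le4$, is uniform over one common space, the $4\times4$ matrices that satisfy the row and column checks. This space has dimension $3\cdot2=6$, and the six weighted sums used in $X_k$ are coordinates on it. The argument of Example 1 applies. Section V gives the formal proof. ◊

## V. General Scheme

Let $T<U$ and $S\in[2:n]$, and put $m=S-1$. We assume $q\ge K$ and fix distinct $\alpha_1,\dots,\alpha_K\in\mathbb F_q$. Smaller fields are covered by Remark 1. We first describe the messages in terms of key arrays, then give a sufficient condition for security, and finally construct the arrays.

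### A. Communication and Key Generation Scheme

For $l\in[m]$, define the code
$$\mathcal C_l\triangleq\Big\{c\in\mathbb F_q^K:\ \sum_{j=1}^K\alpha_j^ec_j=0,\ \ \forall e\in[0:l-1]\Big\}.\tag{8}$$
In particular, $\mathcal C_1$ is the zero-sum code. Square Vandermonde matrices with distinct nodes are invertible. Hence any $K-l$ entries of a word in $\mathcal C_l$ can be chosen freely, and they determine the other $l$ entries linearly.

An *array* is a function $F:[K]^m\to\mathbb F_q$. A *line in direction $l$* is the vector obtained by varying the $l$-th argument and fixing the others. The *moments* of $F$ are
$$\widehat F(\mathbf e)\triangleq\sum_{\mathbf j\in[K]^m}F(\mathbf j)\prod_{i=1}^m\alpha_{j_i}^{e_i},\qquad\mathbf e\in\mathbb Z_{\ge0}^m.\tag{9}$$

Each key $Z_{\mathcal G}$ with $|\mathcal G|=S$ consists of $S!$ independent uniform symbols. For each User $k$, we will construct an array $F_k$ that is linear in the key symbols and has two properties.

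- **(P1) Zero sums.** For each $l\in[m]$, every line in direction $l$ belongs to $\mathcal C_l$.
- **(P2) Locality.** The entry $F_k(j_1,\dots,j_m)$ depends only on keys $Z_{\mathcal G}$ with $\{k,j_1,\dots,j_m\}\subseteq\mathcal G$.

**First round.** For $r\ge1$, define
$$\mathcal E_r\triangleq\prod_{i=1}^m[i:r-1],\qquad\text{so that}\quad|\mathcal E_r|=m!\binom{r-1}m.$$
Take $L=|\mathcal E_n\setminus\mathcal E_d|=m!\,\Delta_S$. Index the symbols of $W_k$ by $\mathcal E_n\setminus\mathcal E_d$, and put $W_k(\mathbf e)=0$ for $\mathbf e\in\mathcal E_d$. By (P2), User $k$ knows all of $F_k$. It sends
$$X_k=\big(W_k(\mathbf e)+\widehat F_k(\mathbf e)\big)_{\mathbf e\in\mathcal E_n}.\tag{10}$$
This gives $R_1=A_S/\Delta_S$ and $\rho_S=S!/L=S/\Delta_S$.

**Second round.** Let $F=\sum_{k\in\mathcal U_1}F_k$. For $l\in[m]$, define
$$\mathcal J_l\triangleq\prod_{i<l}[i:d-1]\times\prod_{i>l}[i:n-1],$$
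where $i$ ranges over $[m]$. For $\mathbf f=(f_i)_{i\ne l}\in\mathcal J_l$ and $u\in[K]$, let
$$c_u^{(l,\mathbf f)}\triangleq\sum_{\mathbf j:\,j_l=u}F(\mathbf j)\prod_{i\ne l}\alpha_{j_i}^{f_i}.\tag{11}$$
Every entry in this sum has $u$ among its arguments, so User $u$ can compute it by (P2). User $u\in\mathcal U_1$ sends
$$Y_u^{\mathcal U_1}=\big(c_u^{(l,\mathbf f)}\big)_{l\in[m],\ \mathbf f\in\mathcal J_l}.\tag{12}$$

To count these symbols, put
$$\mathcal E^{(l)}\triangleq\prod_{i\le l}[i:d-1]\times\prod_{i>l}[i:n-1],\qquad l\in[0:m],$$
so that $\mathcal E^{(0)}=\mathcal E_n$ and $\mathcal E^{(m)}=\mathcal E_d$. If $l\le d$, then $|\mathcal E^{(l-1)}|=(n-l)|\mathcal J_l|$ and $|\mathcal E^{(l)}|=(d-l)|\mathcal J_l|$. If $l>d$, all three sets are empty, since they have the factor $[d:d-1]$. In both cases,
$$|\mathcal E^{(l-1)}|-|\mathcal E^{(l)}|=(n-d)|\mathcal J_l|.$$
Summing over $l$ gives $L=(U-T)\sum_l|\mathcal J_l|$. Hence $R_2=1/(U-T)$.

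**Input sum recovery.** By adding the messages $X_k$, $k\in\mathcal U_1$, the server learns $\widehat F$ on $\mathcal E^{(m)}$. We show that, if it knows $\widehat F$ on $\mathcal E^{(l)}$, it can compute $\widehat F$ on $\mathcal E^{(l-1)}$.

Fix $\mathbf f\in\mathcal J_l$. By (9) and (11), for every $e\ge0$,
$$\sum_{u=1}^K\alpha_u^e\,c_u^{(l,\mathbf f)}=\widehat F(f_1,\dots,f_{l-1},e,f_{l+1},\dots,f_m).\tag{13}$$
For $e<l$, the right side is zero, because $F$ satisfies (P1). For $l\le e\le d-1$, its argument lies in $\mathcal E^{(l)}$. The server therefore knows the right side for all $e\in[0:d-1]$.

The server has also received $c_u^{(l,\mathbf f)}$ for $u\in\mathcal U_2$. At most $d$ entries are missing, and the Vandermonde system (13) determines them. The server can now evaluate (13) for all $e\in[l:n-1]$. As $\mathbf f$ ranges over $\mathcal J_l$, this gives $\widehat F$ on $\mathcal E^{(l-1)}$.

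After the steps $l=m,\dots,1$, the server knows $\widehat F$ on $\mathcal E_n$. Subtracting it from $\sum_{k\in\mathcal U_1}X_k$ yields $W^\Sigma_{\mathcal U_1}$, which proves (1).

### B. Sufficient Condition for Security

Security holds if every change of the inputs that the server should not detect can be offset by a change of the keys it does not know. The following lemma asks that all users offset their inputs by the same linear rule.

**Lemma 1 (Sufficient Condition for Security).** *Suppose that for each $\mathcal T$ with $|\mathcal T|\le T$ there is a linear map $\Phi$ from $\mathbb F_q^{\mathcal E_n}$ to arrays such that:*

*(i) for each $v$, the moments of $\Phi(v)$ on $\mathcal E_n$ equal $v$;*

*(ii) for all $v_1,\dots,v_K$ with $v_k=0$ for $k\in\mathcal T$, some assignment $\zeta$ of the key symbols vanishes on all groups meeting $\mathcal T$ and gives $F_k=\Phi(v_k)$ for every $k$.*

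*Then the messages (10) and (12) satisfy (2).*

*Proof.* Fix $\mathcal T$ and $\mathcal U_1$. Let $w,w'$ be two realizations of the inputs that agree on $\mathcal T$ and have the same sum over $\mathcal U_1$. Put $v_k=w_k-w_k'$, extended by zero on $\mathcal E_d$, and take $\zeta$ from (ii).

Replace the inputs and keys $(w,z)$ by $(w',z+\zeta)$. The keys of the colluding users do not change. Each $F_k$ increases by $\Phi(v_k)$, so $X_k$ does not change, by (i). The aggregate array $F$ increases by $\Phi(\sum_{k\in\mathcal U_1}v_k)=0$, so no second-round message changes.

Translation by $\zeta$ preserves the uniform distribution of the keys. Hence the joint distribution of the messages and the colluding users' keys, given $W_{[K]}=w$, depends only on $w_{\mathcal T}$ and $w^\Sigma_{\mathcal U_1}$. That is,
$$I\big(W_{[K]};X_{[K]},Y^{\mathcal U_1}_{\mathcal U_1},(Z_{\mathcal G})_{\mathcal G\cap\mathcal T\ne\emptyset}\,\big|\,W^\Sigma_{\mathcal U_1},W_{\mathcal T}\big)=0.$$
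The chain rule now gives (2). ∎

This proof does not use the distribution of the inputs. The scheme is therefore also secure for nonuniform and correlated inputs that are independent of the keys.

### C. Explicit Construction of $F_k$

Label the $S!$ symbols of $Z_{\mathcal G}$ as $z_\sigma$, where $\sigma$ ranges over the orderings of $\mathcal G$. The array $F_k$ will use only the symbols whose ordering begins with $k$. For a sequence $\pi$, we write $\pi j$ for $\pi$ followed by $j$.

**Definition 1 (Nested Zero-Sum Array).** For each sequence $\pi$ of $l\in[S]$ distinct users, define a function $F_\pi$ of the $S-l$ arguments $(j_l,\dots,j_m)\in[K]^{S-l}$, by downward induction on $l$.

If $l=S$, let $F_\pi=z_\pi$. If $l<S$, let
$$F_\pi(j,j_{l+1},\dots,j_m)=F_{\pi j}(j_{l+1},\dots,j_m),\qquad j\notin\pi,\tag{14}$$
and choose the $l$ entries with $j\in\pi$ as the unique values for which
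$$\big(F_\pi(j,j_{l+1},\dots,j_m)\big)_{j\in[K]}\in\mathcal C_l.\tag{15}$$
The array of User $k$ is $F_k\triangleq F_{(k)}$. □

For $\mathcal H\subseteq[K]$, let $\mathcal V_{\mathcal H}$ be the space of arrays that satisfy (P1) and vanish outside $\mathcal H^m$.

**Lemma 2 (Rank Property of Nested Zero-Sum Arrays).** *The arrays $F_k$ satisfy (P1) and (P2). Moreover, the following hold whenever $h=|\mathcal H|\ge S$.*

*(a) The map $F\mapsto(\widehat F(\mathbf e))_{\mathbf e\in\mathcal E_h}$ is a linear bijection from $\mathcal V_{\mathcal H}$ onto $\mathbb F_q^{\mathcal E_h}$.*

*(b) Let $k\in\mathcal H$. Consider the symbols $z_\sigma$ for which $\sigma$ begins with $k$ and has all its members in $\mathcal H$, and set all other symbols to zero. The map from these symbols to $F_k$ is a linear bijection onto $\mathcal V_{\mathcal H}$.*

*Proof.* See the Appendix. ∎

**Remark 1 (Field Size and Input Length).** For $q\ge K$, the scheme works with any distinct $\alpha_j$ and has $L=(S-1)!\,\Delta_S$. For $q<K$, choose $t$ with $q^t\ge K$ and identify $\mathbb F_q^t$ with $\mathbb F_{q^t}$. This identification preserves sums. Running the scheme over $\mathbb F_{q^t}$ thus multiplies all lengths by $t$ and leaves the rates unchanged.

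### D. Proof of Security

Fix $\mathcal T$ with $|\mathcal T|\le T$. Let $\mathcal H=[K]\setminus\mathcal T$, and choose $\mathcal H_0\subseteq\mathcal H$ with $|\mathcal H_0|=n\ge S$. Let
$$\Phi:\mathbb F_q^{\mathcal E_n}\to\mathcal V_{\mathcal H_0}\subseteq\mathcal V_{\mathcal H}$$
be the inverse of the bijection in Lemma 2(a) for $\mathcal H_0$. Condition (i) of Lemma 1 holds by definition.

For condition (ii), apply Lemma 2(b) to $\mathcal H$ and each $k\in\mathcal H$. It gives an assignment of the symbols beginning with $k$ that vanishes on groups meeting $\mathcal T$ and produces $F_k=\Phi(v_k)$. For $k\in\mathcal T$, set all symbols beginning with $k$ to zero, so that $F_k=0=\Phi(v_k)$. Different arrays use disjoint sets of symbols, so these assignments combine into the required $\zeta$. Lemma 1 gives (2), and the corner point of (5) is achieved.

For Theorem 2, let $(p_s)$ be a rational probability vector. For a suitable $L$, split each input into parts of lengths $p_sL$. On part $s$, run the scheme with group size $s$, repeated with independent keys as often as needed. Recovery and the translation argument of Lemma 1 apply to each block separately. The resulting rates meet (6) with equality. Taking the closure covers all probability vectors.

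## VI. Converse

Fix any scheme satisfying (1) and (2). We begin with two properties of its first round. They extend observations used in [3], [6].

**Lemma 3.** *If $|\mathcal U|=U$ and $k\notin\mathcal U$, then $H(W_k\mid X_k,Q_{\mathcal U})=0$.*

*Proof.* Apply (1) with $\mathcal U_1=\mathcal U\cup\{k\}$ and $\mathcal U_2=\mathcal U$. All messages appearing in (1) are functions of $(X_k,Q_{\mathcal U})$. This pair therefore determines $W_k+W^\Sigma_{\mathcal U}$, and $Q_{\mathcal U}$ determines $W^\Sigma_{\mathcal U}$. ∎

**Lemma 4.** *If $|\mathcal T|\le T$, then $I(W_{[K]};X_{[K]}\mid Q_{\mathcal T})=0$.*

*Proof.* Choose $k\notin\mathcal T$, and put $V=W^\Sigma_{[K]}$ and $V'=W^\Sigma_{[K]\setminus\{k\}}$. Since $U\le K-1$, both $[K]$ and $[K]\setminus\{k\}$ are admissible choices of $\mathcal U_1$. By (2) for $[K]$,
$$\begin{aligned}I(W_{[K]};X_{[K]}\mid Q_{\mathcal T})&=I(V;X_{[K]}\mid Q_{\mathcal T})\\&\le I(V;V'\mid Q_{\mathcal T})+I(V;X_{[K]}\mid V',Q_{\mathcal T}).\end{aligned}$$
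The first term is zero, because $V=V'+W_k$ and $W_k$ is uniform and independent of $(V',Q_{\mathcal T})$. The second is zero by (2) for $[K]\setminus\{k\}$. ∎

### A. Infeasible Regime: $T\ge U$

Take a set $\mathcal U$ of $U$ users and $k\notin\mathcal U$. Lemma 4 with $\mathcal T=\mathcal U$ gives $H(W_k\mid X_k,Q_{\mathcal U})=L$, which contradicts Lemma 3. Hence no scheme exists.

### B. Feasible Regime: $T<U$

#### 1) Proof of $R_2\ge1/(U-T)$

This bound is due to [3], and we include the short proof. Take disjoint sets $\mathcal T$ and $\mathcal A$ of sizes $T$ and $U-T$. Use Lemma 4, and then (1) with $\mathcal U_1=[K]$ and $\mathcal U_2=\mathcal T\cup\mathcal A$:
$$L=H\big(W^\Sigma_{[K]}\mid X_{[K]},Q_{\mathcal T}\big)=I\big(W^\Sigma_{[K]};Y^{[K]}_{\mathcal A}\mid X_{[K]},Q_{\mathcal T}\big)\le(U-T)L_2.$$

#### 2) Proof of the joint bound on $R_1$ and $(\rho_s)$

For $s\in[n]$, let
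$$\theta_s\triangleq\frac{\Delta_s}{A_s}=1-\frac nd\cdot\frac{\binom ds}{\binom ns}.\tag{16}$$
Note that $\theta_1=0$. The next lemma assigns to each key the amount of it that the first round uses. Each symbol used costs one symbol of communication, and it accounts for at most $\theta_s$ input symbols if its group has size $s$.

**Lemma 5.** *Let $|\mathcal T|=T$ and $\mathcal H=[K]\setminus\mathcal T$. There are numbers $y_{\mathcal G}\in[0,H(Z_{\mathcal G})]$, indexed by the nonempty sets $\mathcal G\subseteq\mathcal H$, such that*
$$\sum_{\mathcal G}y_{\mathcal G}\le nL_1\qquad\text{and}\qquad\sum_{\mathcal G}\theta_{|\mathcal G|}\,y_{\mathcal G}\ge nL.\tag{17}$$

*Proof.* Fix a total order $\prec$ on the nonempty subsets of $\mathcal H$, and define
$$y_{\mathcal G}\triangleq I\big(Z_{\mathcal G};X_{\mathcal H}\,\big|\,(Z_{\mathcal G'})_{\mathcal G'\prec\mathcal G},W_{\mathcal H},Q_{\mathcal T}\big).\tag{18}$$
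Clearly $0\le y_{\mathcal G}\le H(Z_{\mathcal G})$. The messages $X_{\mathcal H}$ are determined by $W_{\mathcal H}$, $Q_{\mathcal T}$ and the keys of groups inside $\mathcal H$. The chain rule and Lemma 4 thus give
$$\sum_{\mathcal G}y_{\mathcal G}=H(X_{\mathcal H}\mid W_{\mathcal H},Q_{\mathcal T})=H(X_{\mathcal H}\mid Q_{\mathcal T})\le nL_1.\tag{19}$$
This is the first inequality in (17).

Now let $\mathcal D\subseteq\mathcal H$ have size $d$, and put $\mathcal U=[K]\setminus\mathcal D$. Then $|\mathcal U|=U$ and $\mathcal T\subseteq\mathcal U$. We have
$$\begin{aligned}H(X_{\mathcal D}\mid X_{\mathcal H\setminus\mathcal D},Q_{\mathcal T})&\overset{(a)}\ge H(X_{\mathcal D}\mid Q_{\mathcal U})\\&\overset{(b)}=H(W_{\mathcal D},X_{\mathcal D}\mid Q_{\mathcal U})\\&\overset{(c)}=dL+I\big((Z_{\mathcal G})_{\mathcal G\subseteq\mathcal D};X_{\mathcal H}\,\big|\,W_{\mathcal D},Q_{\mathcal U}\big)\\&=dL+\sum_{\mathcal G\subseteq\mathcal D}I\big(Z_{\mathcal G};X_{\mathcal H}\,\big|\,(Z_{\mathcal G'})_{\mathcal G'\subseteq\mathcal D,\,\mathcal G'\prec\mathcal G},W_{\mathcal D},Q_{\mathcal U}\big)\\&\overset{(d)}\ge dL+\sum_{\mathcal G\subseteq\mathcal D}y_{\mathcal G}.\end{aligned}\tag{20}$$
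Step (a) holds because $Q_{\mathcal U}$ determines $(X_{\mathcal H\setminus\mathcal D},Q_{\mathcal T})$. Step (b) is Lemma 3, applied to each $k\in\mathcal D$. Step (c) uses $H(W_{\mathcal D}\mid Q_{\mathcal U})=dL$. It also uses that, given $(W_{\mathcal D},Q_{\mathcal U})$, the messages $X_{\mathcal H\setminus\mathcal D}$ are fixed and $X_{\mathcal D}$ is a function of the keys of groups inside $\mathcal D$.

For (d), note that $(W_{\mathcal D},Q_{\mathcal U})$ contains all inputs and the key of every group not contained in $\mathcal D$. The conditioning in the term for $\mathcal G$ therefore consists of the conditioning $C$ in (18) and a collection $C'$ of further keys, none of which is $Z_{\mathcal G}$. By independence,
$$I(Z_{\mathcal G};X_{\mathcal H}\mid C,C')=I(Z_{\mathcal G};X_{\mathcal H},C'\mid C)\ge y_{\mathcal G}.$$

Next, average (20) over a uniformly chosen $d$-subset $\mathcal D$ of $\mathcal H$. By the chain rule, and since conditioning does not increase entropy,
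$$H(X_{\mathcal D}\mid X_{\mathcal H\setminus\mathcal D},Q_{\mathcal T})\le\sum_{k\in\mathcal D}H(X_k\mid X_{\mathcal H\cap[k-1]},Q_{\mathcal T}).$$
The average of the right side is $(d/n)H(X_{\mathcal H}\mid Q_{\mathcal T})$, which equals $(d/n)\sum_{\mathcal G}y_{\mathcal G}$ by (19). A group of size $s$ lies inside $\mathcal D$ with probability $\binom ds/\binom ns$. Therefore
$$\frac dn\sum_{\mathcal G}y_{\mathcal G}\ge dL+\sum_{\mathcal G}\frac{\binom d{|\mathcal G|}}{\binom n{|\mathcal G|}}\,y_{\mathcal G}.$$
Multiplying by $n/d$ and using (16) gives the second inequality in (17). ∎

We now average over the coalitions. Let $\mathcal T$ be a uniformly chosen $T$-subset of $[K]$, let $y^{\mathcal T}_{\mathcal G}$ be the numbers from Lemma 5, and put
$$x_s\triangleq\frac1{nL}\,\mathbb E_{\mathcal T}\sum_{\mathcal G\subseteq[K]\setminus\mathcal T,\ |\mathcal G|=s}y^{\mathcal T}_{\mathcal G},\qquad s\in[2:n].$$
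A group of size $s$ avoids $\mathcal T$ with probability $\binom ns/\binom Ks$. From (3), Lemma 5 and $\theta_1=0$, we obtain
$$x_s\le\frac{\binom ns}n\rho_s=\frac{A_s}s\rho_s,\qquad\sum_{s=2}^nx_s\le R_1,\qquad\lambda\triangleq\sum_{s=2}^n\theta_sx_s\ge1.\tag{21}$$
Define the probability vector $p_s=\theta_sx_s/\lambda$. Since $p_s\le\theta_sx_s$, (21) gives
$$\sum_{s=2}^np_s\frac{A_s}{\Delta_s}\le\sum_{s=2}^nx_s\le R_1,\qquad p_s\frac s{\Delta_s}\le\frac{s\,x_s}{A_s}\le\rho_s.$$
Together with the bound on $R_2$, this is (6). The set of tuples satisfying (6) for some probability vector is closed, because the probability simplex is compact. This completes the proof of Theorem 2.

#### 3) Proof of the converse of Theorem 1

Suppose that only groups of size $S$ share keys. Then $\rho_s=0$ for $s\ne S$, and (6) forces $p_s=0$ for all $s\in[2:n]\setminus\{S\}$. If $S>n$, no such probability vector exists, so there is no scheme. If $S\le n$, then $p_S=1$, and (6) reduces to the bounds in (5). ∎

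## VII. Conclusion

We characterized the communication and key rate region of two-round secure aggregation with uncoded groupwise keys, for all numbers of users, survivors and colluding users, and for any mixture of group sizes. The scheme nests zero-sum extensions so that the keys of different users lie in a common product code, each of whose entries is known to the users that index it. The converse measures how much of each key the first round uses, and bounds communication and key size together.

Two questions remain. Our scheme has input length $(S-1)!\,\Delta_S$, and the shortest input length that attains the optimal rates is unknown. Also, our key rates let the designer allocate key among groups of equal size. The region is open when each group has a prescribed key size, as in a given sparse key graph.

## Appendix: Proof of Lemma 2

We prove three statements by downward induction on the length $l$ of $\pi$.

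1. For each $i\in[l:m]$, every line of $F_\pi$ obtained by varying $j_i$ belongs to $\mathcal C_i$.
2. The entry $F_\pi(j_l,\dots,j_m)$ is a linear combination of symbols $z_\sigma$ such that $\sigma$ begins with $\pi$ and contains each of $j_l,\dots,j_m$.
3. If $\sigma=\pi j_l\cdots j_m$ has no repeated member, then $F_\pi(j_l,\dots,j_m)=z_\sigma$.

All three are immediate for $l=S$. Let $l<S$. Solving (15) gives coefficients $\beta^\pi_{j,j'}$, independent of the remaining arguments, such that
$$F_\pi(j,\cdot)=\sum_{j'\notin\pi}\beta^\pi_{j,j'}F_{\pi j'}(\cdot),\qquad j\in\pi.\tag{22}$$

Statement 1 holds for $i=l$ by (15). For $i>l$, (14) and (22) express each slice $F_\pi(j,\cdot)$ as a linear combination of the functions $F_{\pi j'}$. Their lines belong to the linear code $\mathcal C_i$ by induction.

For Statement 2 with $j_l\notin\pi$, use (14) and the induction hypothesis. If $j_l\in\pi$, then every symbol $z_\sigma$ on the right side of (22) has an ordering that begins with $\pi$ and contains $j_{l+1},\dots,j_m$. This ordering also contains $j_l$, because $j_l\in\pi$.

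Statement 3 follows from (14) and the induction hypothesis.

For $\pi=(k)$, Statements 1 and 2 give (P1) and (P2).

*Proof of (a).* On arrays supported in $\mathcal H^m$, consider the map
$$F\mapsto\big(\widehat F(\mathbf e)\big)_{\mathbf e\in[0:h-1]^m}.$$
Its matrix is the $m$-fold Kronecker power of an invertible $h\times h$ Vandermonde matrix, so it is a bijection.

Property (P1) says that, for each $l\in[m]$ and $e_l<l$, the function
$$(j_i)_{i\ne l}\mapsto\sum_{j_l\in\mathcal H}\alpha_{j_l}^{e_l}F(\mathbf j)$$
vanishes on $\mathcal H^{m-1}$. By the same invertibility in the other $m-1$ directions, this function vanishes if and only if $\widehat F(\mathbf e)=0$ for all $(e_i)_{i\ne l}\in[0:h-1]^{m-1}$. Thus $F\in\mathcal V_{\mathcal H}$ if and only if its moments vanish on $[0:h-1]^m\setminus\mathcal E_h$. This proves (a), and it shows that
$$\dim\mathcal V_{\mathcal H}=|\mathcal E_h|=(h-1)(h-2)\cdots(h-m).\tag{23}$$

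*Proof of (b).* By Statement 2, an entry of $F_k$ with an argument outside $\mathcal H$ involves only symbols that have been set to zero. With Statement 1, this shows $F_k\in\mathcal V_{\mathcal H}$. By Statement 3, each free symbol appears as an entry of $F_k$, so the map is injective. The number of free symbols is $(h-1)(h-2)\cdots(h-m)$, which equals the dimension in (23). The map is therefore a bijection. ∎
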